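\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mA}{\mathcal A}\newcommand{\mC}{\mathcal C}\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}\newcommand{\mG}{\mathcal G}\newcommand{\mH}{\mathcal H}
\newcommand{\mK}{\mathcal K}\newcommand{\mL}{\mathcal L}\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}\newcommand{\mR}{\mathcal R}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}\newcommand{\om}{\omega}\newcommand{\Om}{\Omega}
\newcommand{\s}{\sigma}\newcommand{\lm}{\lambda}\newcommand{\ph}{\varphi}
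\newcommand{\pa}{\partial}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{\Large\textbf{Periodic solutions of fully nonlinear equations of Benjamin-Ono type: degenerate profiles and intervals of frequencies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study small time-periodic solutions of reversible, quasilinear or fully nonlinear perturbations of the cubic Benjamin-Ono equation on the circle. Baldi proved that non-degenerate solutions of the bifurcation equation continue to periodic solutions, for a Cantor set of frequencies.

We remove the non-degeneracy hypothesis. For smooth nonlinearities we also show that the excluded frequencies have measure smaller than any power of the amplitude.

We then remove the Cantor set. If the mean of the solution is left free, smooth periodic solutions exist for \emph{every} frequency in a right neighbourhood of the linear one, unless the nonlinearity lies in an exceptional class of infinite codimension.

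Some exception is unavoidable: we construct a $C^\infty$ nonlinearity, satisfying Baldi's hypotheses, for which whole intervals of frequencies are missed, whatever the mean.
\end{abstract}

\emph{MSC:} 35B10, 37K55, 37K50.

\section{The problem and main results}

We look for real-valued, time-periodic solutions of
\begin{equation}\label{eq}
u_t+\mH u_{xx}+\pa_x(u^3)+\mN_4(u)=0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $\mH e^{ijx}=-i\,\mathrm{sign}(j)e^{ijx}$ and
\[
\mN_4(u)=g(x,Ju),\qquad Ju:=(u,\mH u,u_x,\mH u_x,\mH u_{xx}).
\]
The function $g(x,y)$ is of class $C^r$ near $\T\times\{0\}\subset\T\times\R^5$. Throughout the paper we assume that
\begin{gather}
\pa_y^\alpha g(x,0)=0\quad(|\alpha|\le3),\qquad g(-x,y_1,-y_2,-y_3,y_4,-y_5)=-g(x,y),\label{rev}\\
\int_\T\frac{g_{y_4}}{1+g_{y_5}}(x,Ju(x))\,dx=0\qquad\text{for all small }u\in H^3(\T).\label{str}
\end{gather}
This covers both classes of reversible nonlinearities considered by Baldi \cite{Ba},
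\[
\text{(I)}\quad g_1(x,u,\mH u,u_x)+\pa_x\big(g_2(x,u,\mH u_x)\big),\qquad\quad
\text{(II)}\quad g_0(x,u,\mH u,u_x,\mH u_{xx}).
\]
Indeed the integrand in \eqref{str} is $\pa_x\log(1+g_{y_5}(x,Ju))$ in case (I), and zero in case (II).

After rescaling time, solutions of period $2\pi/\om$ are the solutions $u:\T^2\to\R$ of
\begin{equation}\label{eq2}
\om u_t+\mH u_{xx}+\pa_x(u^3)+\mN_4(u)=0,\qquad \om=1+3\e^2 .
\end{equation}
We write $\|\ \|_s$ for the norm of $H^s=H^s(\T^2)$, $\la u\ra$ for the mean on $\T^2$, and $|E|$ for the outer Lebesgue measure of $E\subset\R$. ``Even'' and ``odd'' refer to the map $(t,x)\mapsto(-t,-x)$.

Let $m\ge1$ and let $\mK=\{k_1<\dots<k_m\}$ be a set of positive integers such that
\begin{equation}\label{b}
b:=\frac{k_1+\dots+k_m}{m-1/2}>k_m .
\end{equation}
For any choice of the signs, we call
\begin{equation}\label{profile}
\bar v=\sum_{k\in\mK}\pm2\sqrt{b-k}\,\cos(kx-k^2t)
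\end{equation}
a \emph{profile}. If $u_\e$ are even solutions of \eqref{eq2} with zero mean, every nonzero $H^4$ limit point of $u_\e/\e$ as $\e\to0$ is a profile (Section \ref{sec:bif}). Our first theorem says that all profiles occur.

\begin{theorem}\label{thm1}
For all integers $s\ge4$, $q\ge2$ there is $r_0=r_0(s,q)$ with the following property. Let $r\ge r_0$ and let $\bar v$ be any profile. There exist $C,\e_*>0$ and a measurable set $\mG\subset(0,\e_*)$, with
\[
|(0,\e_0)\setminus\mG|\le C\e_0^{\,q}\qquad\forall\e_0\le\e_*,
\]
such that for every $\e\in\mG$ equation \eqref{eq2} has an even solution $u$ with zero mean and
\[
\|u-\e\bar v\|_s\le C\e^2\quad\text{if }b\notin\N,\qquad\qquad \|u-\e\bar v\|_s\le C\e^{4/3}\quad\text{if }b\in\N .
\]
Moreover $u\in H^{r-r_0}$, and $u\in C^\infty$ if $g\in C^\infty$.
\end{theorem}

Theorem 1.2 of \cite{Ba} requires the non-degeneracy condition $b\notin\N$, which excludes in particular $m=1$. It gives $q=2$, and Sobolev regularity below $(r+28)/2$. The exponent $4/3$ is optimal (Remark \ref{rem:43}).

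To reach all frequencies we let the mean vary. For $|c|<c_*:=\sqrt{(2m-1)(b-k_m)}$ put
\begin{equation}\label{branch}
S(c):=b-\frac{c^2}{2m-1},\qquad \bar v(c):=c+\sum_{k\in\mK}\pm2\sqrt{S(c)-k}\,\cos(kx-k^2t),
\end{equation}
with the signs of $\bar v=\bar v(0)$. Definition \ref{def:exc} singles out the nonlinearities that are \emph{exceptional} for $\bar v$. They depend on $\mH u_{xx}$, and their Taylor coefficients satisfy an infinite sequence of identities.

\begin{theorem}\label{thm2}
Let $g\in C^\infty$, let $\bar v$ be any profile, and let $s\ge4$, $q\ge2$. Let $I\subset(-c_*,c_*)$ be a compact interval of positive length on which $S(c)\notin\N$. There exist $C,\e_*>0$ with the following properties. Denote by $\mC_\e$ the set of $c\in I$ for which \eqref{eq2} has an even solution $u\in C^\infty(\T^2)$ with
\[
\la u\ra=\e c,\qquad \|u-\e\bar v(c)\|_s\le C\e^2 .
\]
$(i)$ If $g$ is not exceptional, then $|I\setminus\mC_\e|\le\e^q$ for \emph{every} $\e\in(0,\e_*)$.

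\noindent$(ii)$ For any $g$, each interval $[\e_0,\e_0+\e_0^q]\subset(0,\e_*)$ contains an open interval on which $\mC_\e\ne\emptyset$.
\end{theorem}

Suppose that $g$ is not exceptional. If $b\notin\N$ we can take $I\ni0$. Then the solutions of \cite{Ba}, with $\|u-\e\bar v\|_s\le C\e^2$, exist for all small $\e$, provided that $\la u\ra=0$ is relaxed to $|\la u\ra|\le\e^q$. Taking instead $\mK=\{1\}$, we see that every number in a left neighbourhood of $2\pi$ is the minimal period of a small smooth solution of \eqref{eq}.

\begin{proposition}\label{prop:rare}
Fix any profile, and let all nonlinearities be $C^\infty$.

$(i)$ If $\mN_4$ does not depend on $\mH u_{xx}$, it is not exceptional.

$(ii)$ The nonlinearities $u(\mH u_{xx})^3$ and $(\mH u_x)^3\mH u_{xx}+g_1(x,u,\mH u,u_x)$ are not exceptional.

$(iii)$ Let $P$ range over the odd polynomials with $P'(0)=0$. If $\mN_4$ is of type \emph{(I)}, then $\mN_4+\pa_x(P(u)\mH u_x)$ is exceptional for at most one $P$. If $\mN_4$ is of type \emph{(II)}, the same holds for $\mN_4+P(u)\mH u_{xx}$.
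\end{proposition}

Part $(iii)$ is the sense in which the exceptional class has infinite codimension. Our last theorem shows that neither the excluded set in Theorem \ref{thm1} nor the hypothesis of Theorem \ref{thm2}$(i)$ can be dropped.

\begin{theorem}\label{thm3}
Let $\bar v$ be the profile with $\mK=\{1\}$ or $\mK=\{2,3\}$ and positive signs. There exist $\varrho>0$, a $C^\infty$ nonlinearity of type \emph{(II)} satisfying \eqref{rev}, and open intervals accumulating at $0$, such that for $\e$ in these intervals \eqref{eq2} has no solution with $\|u-\e\bar v\|_4\le\varrho\e$. No condition on the parity or on the mean of $u$ is imposed.
\end{theorem}

\section{Motivations, questions and comments}

For the integrable Benjamin-Ono equation, periodic solutions come in continuous families, one of whose parameters is the mean; see Ambrose and Wilkening \cite{AWi}, and G\'erard, Kappeler and Topalov \cite{GKT}. For non-integrable equations one meets small divisors. Liu and Yuan \cite{LY} constructed invariant tori for Hamiltonian perturbations that lose one derivative. Recently Huang \cite{Hu} obtained infinite-dimensional tori for nonlinearities $\pa_xf(u)$ with $f$ analytic. Perturbations that lose two derivatives, as many as the linear part, were treated by Baldi \cite{Ba} with the method of Iooss, Plotnikov and Toland \cite{IPT}. That method was then extended to quasi-periodic solutions of other fully nonlinear equations \cite{BBM,FP}.

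Since the work of Craig and Wayne \cite{CW}, such constructions have typically produced Cantor sets of frequencies. As Ambrose and Wright observe \cite{AWr}, they do not tell whether this restriction is needed. Theorems \ref{thm2} and \ref{thm3} answer that question for \eqref{eq}. A second question is whether degenerate solutions of the bifurcation equation can be continued. For wave equations it was addressed by Berti and Bolle \cite{BB2} with variational methods, which are not available here.

We now describe the proofs. The small divisors are $\om l+\Om_j$, where
\[
\Om_j=\mu_2j^2+\mu_1j+\mu_0+\mu_{-1}j^{-1}+\dots,\qquad \mu_1\simeq3\e^2S(c).
\]
For Theorem \ref{thm2} we keep $\om$ fixed and move the divisors by changing $c$. If the equation is semilinear, then $\mu_2=1$ and the variation of $\mu_1$ is enough. In the fully nonlinear case $\mu_2$ varies as well, and $\pa_c\Om_j$ vanishes when $1/j$ is close to a certain number $z(\e,c)$. A single mode could then stay resonant for all $c$. The exceptional nonlinearities are those for which $z$ is formally independent of $c$. In the example of Theorem \ref{thm3}, an exact identity freezes the frequency of one mode, and that mode is forced at resonance.

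For Theorem \ref{thm1} with $b\in\N$, we reduce the problem to a scalar equation with a triple root at $\e=0$. Its roots need not be Lipschitz functions of $\e$, as the measure estimate would require. We select a root that is piecewise Lipschitz outside a very small set. This step is related to the regularity theory for radicals and roots of polynomials \cite{GG,PR}.

Several tools are borrowed. The reduction in Section \ref{sec:red} is that of \cite{Ba,IPT}, carried to arbitrary order, and the scaling \eqref{F} comes from \cite{Ba}. Defining the Nash-Moser solution smoothly for all parameters, and solving a finite-dimensional equation afterwards, goes back to \cite{CW,BB1}. The use of higher derivatives in measure estimates follows R\"ussmann \cite{Ru}.

We do not know whether, for non-exceptional $g$, every frequency can be reached with mean exactly zero. We do not treat nonlinearities depending on $u_{xx}$, and we have not tried to optimize $r_0$.

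Sections \ref{sec:set} and \ref{sec:bif} contain the setting and the bifurcation analysis. The linearized operator is studied in Sections \ref{sec:lin}--\ref{sec:inv}, and the iteration is in Section \ref{sec:NM}. Theorems \ref{thm1}, \ref{thm2} and Proposition \ref{prop:rare} are proved in Section \ref{sec:par}. Theorem \ref{thm3} is proved in Section \ref{sec:gap}, which can be read independently. Two technical lemmas are proved in the appendices.

\section{Functional setting}\label{sec:set}

Let $X$ and $Y$ be the even and the odd functions in $L^2(\T^2;\R)$. Put $\PP h=h-\la h\ra$ and $X_0=\PP X$, and let $\la h\ra_x$ be the mean in $x$. The multipliers $\pa_t^{-1}$, $\pa_x^{-1}$ are set to zero on the kernels of $\pa_t$, $\pa_x$. The letters $C$ and $\kappa$ denote positive constants, large and small respectively.

The operator $L=\pa_t+\mH\pa_{xx}$ has symbol $i(l+j|j|)$ on $e^{i(lt+jx)}$. Its kernel $V$ is spanned by
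\[
e_j:=e^{i(jx-j|j|t)},\qquad j\in\Z .
\]
Let $W=V^\perp$, and let $\Pi_V,\Pi_W$ be the orthogonal projections. For $u=\e U$, equation \eqref{eq2} reads $LU+\e^2\mN(U)=0$, where
\[
\mN(U):=3U_t+\pa_x(U^3)+\e\,\tilde g(\e,x,JU),\qquad \tilde g(\e,x,y):=\e^{-4}g(x,\e y).
\]
The function $\tilde g$ is $C^{r-4}$ up to $\e=0$. With $P_\e:=\e^2\Pi_V+\Pi_W$ we have $LU+\e^2\mN(U)=P_\e F(U)$, where
\begin{equation}\label{F}
F(U):=\Pi_V\mN(U)+LU+\e^2\Pi_W\mN(U).
\end{equation}
By \eqref{rev}, $F$ maps even functions to odd ones. We have to solve $F(U)=0$.

\section{Bifurcation}\label{sec:bif}

\begin{lemma}[{\cite[Lemma 5.1]{Ba}}]\label{lem:ker}
Let $j_1,j_2,j_3\neq0$. Then $\Pi_V(e_{j_1}e_{j_2})=0$ unless $j_1+j_2=0$, and $\Pi_V(e_{j_1}e_{j_2}e_{j_3})=0$ unless two of the indices are opposite.
\end{lemma}

At $\e=0$ the even zeros of $F$ lie in $V\cap X$. Write $v=c+\sum_{j\ge1}v_j(e_j+e_{-j})$ with $v_j\in\R$, and put $S=\la v^2\ra=c^2+2\sum v_j^2$. By Lemma \ref{lem:ker},
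\begin{equation}\label{bif}
\Pi_V\big(3v_t+\pa_x(v^3)\big)=3\sum_{j\ge1}(S-j-v_j^2)\,v_j\;\pa_x(e_j+e_{-j}).
\end{equation}
If this vanishes, then $\mK=\{j:v_j\ne0\}$ is finite, because $v_j^2=S-j$ on it. Summing over $\mK$ gives $S=S(c)$. So the non-constant solutions are exactly the functions \eqref{branch}, and those with zero mean are the profiles.

Consider the Jacobian matrix of $((S-j-v_j^2)v_j)_{j\ge1}$ at $\bar v(c)$, with $c$ fixed. Outside $\mK$ it is diagonal, with entries $S-j$. On $\mK$ it is the block $2v_k(2-\delta_{kk'})v_{k'}$. This block is invertible, since the eigenvalues of $(2-\delta_{kk'})$ belong to $\{2m-1,-1\}$. We work in one of two settings, each with a parameter $\xi$ in a compact interval $I$.

\smallskip
\emph{Regular setting.} Here $\xi=c$, $I$ is as in Theorem \ref{thm2}, and $\bar v(\xi)$ is given by \eqref{branch}.

\smallskip
\emph{Degenerate setting.} Here $b\in\N$ and $I$ is a small neighbourhood of $0$. We add to $\mN(U)$, and hence to $F(U)$, the term
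\begin{equation}\label{Gamma}
3\,\Gamma(U,\xi)\,\pa_x(e_b+e_{-b}),\qquad \Gamma(U,\xi):=\la U\cos(bx-b^2t)\ra-\xi+\kappa_m\xi^3,\qquad \kappa_m:=\frac{2m+1}{2m-1}.
\end{equation}
A zero of the modified $F$ solves the original problem if $\Gamma=0$. In this setting we define $\bar v(\xi)$ by
\[
c=0,\qquad v_b=\xi,\qquad v_k=\pm\sqrt{S-k}\ \ (k\in\mK),\qquad S=b-\frac{2\xi^2}{2m-1},
\]
and $v_j=0$ otherwise. Then $(S-b-v_b^2)v_b=-\kappa_m\xi^3=-\Gamma(\bar v(\xi),\xi)$. At $\xi=0$, the new term changes the diagonal entry $S-b=0$ of the Jacobian matrix into $1$.

\smallskip
In both settings we have proved the following.

\begin{lemma}\label{lem:bif}
Let $\e=0$ and $\xi\in I$. Then $F(\bar v(\xi))=0$. The operator $A_\xi:=\Pi_V\mN'(\bar v(\xi))\Pi_V$ preserves $V_1:=\mathrm{span}\{e_j:|j|\le b+1\}$ and maps $V_1\cap X_0$ bijectively onto $V_1\cap Y$. On the other modes $A_\xi e_j=3ij(S-|j|)e_j$, with $S\le b$.
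\end{lemma}

\begin{remark}\label{rem:43}
Let $\bar v=e_1+e_{-1}$, so that $b=2$, and let $\mN_4=u^4\sin2x$. Let $\e U$ be an even solution with zero mean and with $d=\|U-\bar v\|_6$ small. Then $\|\Pi_WU\|_4\le C\e^2$. Apply \eqref{bif} to $v=\Pi_VU$. The equation for $j=1$ gives $S=2+O(\e+d^2)$. Since $\bar v^4\sin 2x$ has a nonzero component along $e_2$, the equation for $j=2$ gives $(\e+d^2)d\ge\kappa\e$. Hence $d\ge\kappa\e^{1/3}$.
\end{remark}

\section{The linearized equation}\label{sec:lin}

Fix integers $\tau\ge4$ and $M\ge3$. They will be the Diophantine exponent and the number of derivatives with respect to the parameters. All objects in Sections \ref{sec:lin}--\ref{sec:inv} depend on a point of
\[
\mO:=\{(U,\e,\xi):\ U\in X,\ \|U-\bar v(\xi)\|_\s\le\delta_0,\ 0\le\e\le\delta_0,\ \xi\in I\}.
\]
We shall increase the integer $\s\ge4$, and decrease $\delta_0$, finitely many times. The final $\s$ depends only on $\tau$ and $M$, and $\delta_0$ involves only $\s$ derivatives of $g$. The conditions below are required for all integers $0\le s\le r-\s$.

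A function (or a number) $a$ is \emph{tame} if $\|a\|_s\le C_s(1+\|U\|_{s+\s})$, and $a$ is a $C^{M+1}$ map from $\mO\cap(H^{s+\s}\times\R^2)$ to $H^s$ with derivatives bounded on bounded sets.

A linear operator $A$ is \emph{tame} if $\|Ah\|_s\le C_s(\|h\|_{s+\s}+\|U\|_{s+\s}\|h\|_\s)$, and $A$ is $C^{M+1}$ in the same sense, with values in the bounded operators $H^{s+\s}\to H^s$. It has \emph{order zero} if, in addition,
\[
|A|_s:=\max_{i+i'\le s}\|\ad_{\pa_t}^{\,i}\ad_{\pa_x}^{\,i'}A\|_{L^2\to L^2}\le C_s(1+\|U\|_{s+\s}),\qquad \ad_\pa A:=[\pa,A].
\]
Let $\Lambda$ be the multiplier $\la j\ra=\max\{1,|j|\}$. We call $A$ \emph{smoothing} if $\Lambda^iA\Lambda^i$ has order zero for each fixed $i$, with $\s$ depending on $i$. Only $i\le\tau+2$ will be used.

In Sections \ref{sec:lin}--\ref{sec:inv}, $O(\e^p)$ means $\e^p$ times a tame function or operator.

\begin{lemma}\label{lem:tame}
$(i)$ Tame functions are stable under sums, products, tame operators, and composition with smooth functions or with $\tilde g$, $\pa_y\tilde g$. Tame operators form an algebra, and so do those of order zero. If $a$ is a tame function, $\Lambda^{-i}a\Lambda^{i}$ has order zero for each fixed $i\in\Z$.

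$(ii)$ If $A$ has order zero and $A^{-1}$ is uniformly bounded on $L^2$, then $A^{-1}$ has order zero.

$(iii)$ If $a,a'$ are tame, then $[\mH,a]$, $h\mapsto a\la h\ra_x$ and $h\mapsto a\la a'h\ra$ are smoothing.

$(iv)$ Let $\Psi h(t,x)=h(t+\alpha(t),x+\beta(t,x))$ with $\alpha,\beta=O(\e^2)$. Then $\Psi^{\pm1}=\Id+O(\e^2)$, and $\e^{-2}(\Psi^{-1}\mH\Psi-\mH)$ is smoothing.
\end{lemma}

\begin{proof} See Appendix \ref{app:tame}. \end{proof}

The operator $\mL:=P_\e F'(U)=L+\e^2\mN'(U)$ is
\[
\mL=\om\pa_t+\big((1+a_1)\pa_{xx}+a_2\pa_x+a_4\big)\mH+a_3\pa_x+a_5+\e^2\mR_0 .
\]
Here $\mR_0$ is zero in the regular setting, and is the rank one operator coming from \eqref{Gamma} in the degenerate one. With the derivatives of $g$ evaluated at $(x,\e JU)$,
\[
a_1=g_{y_5},\quad a_2=g_{y_4},\quad a_3=3\e^2U^2+g_{y_3},\quad a_4=g_{y_2},\quad a_5=3\e^2(U^2)_x+g_{y_1}.
\]
Each $g_{y_i}$ is $O(\e^3)$. By \eqref{rev}, $a_1,a_3,a_4$ are even and $a_2,a_5$ are odd.

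\section{Reduction to constant coefficients}\label{sec:red}

\begin{proposition}\label{prop:red}
There are tame real numbers $\mu_2,\mu_1,\dots,\mu_{1-\tau}$ and parity preserving operators $\Phi_1=\PP\Phi_1=\PP+O(\e^2)$ and $\Phi_2$, with $\Phi_2^{\pm1}=\Id+O(\e^2)$, such that
\begin{equation}\label{conj}
\mL\Phi_1=\Phi_2(\mD+\mR).
\end{equation}
The operator $\e^{-2}\mR\Lambda^\tau$ has order zero, and $\mD$ is the multiplier with symbol $i\lm_{l,j}$, where
\[
\lm_{l,j}:=\om l+\Om_j,\qquad \Om_j:=\sum_{\nu=1-\tau}^2\mu_\nu j^\nu\quad(j\ge1),\qquad \Om_{-j}=-\Om_j,\quad\Om_0=0 .
\]
Each $\mu_\nu$ is given by a formula in $\om,a_1,\dots,a_5$ that does not involve $\tau$, and
\begin{equation}\label{mu}
\mu_2=1+\la a_1\ra+O(\e^6),\qquad \mu_1=3\e^2\la U^2\ra+O(\e^3),\qquad \mu_\nu=O(\e^2)\quad(\nu\le0).
\end{equation}
\end{proposition}

The proof takes the rest of this section. Lemma \ref{lem:tame} gives the tameness of each object as it is introduced.

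\subsection{Change of variables}

Put $p=(1+a_1)^{-1/2}$, $\rho(t)=\la p\ra_x^{-2}$ and
\[
\mu_2=\la\rho\ra,\qquad \alpha=\pa_t^{-1}(\rho/\mu_2-1),\qquad \beta^0=\pa_x^{-1}\big(p/\la p\ra_x-1\big),
\]
\[
\varsigma(t)=\big\la\om\beta^0_t(1+\beta^0_x)+a_3(1+\beta^0_x)^2\big\ra_x,\qquad \mu_1=\la\varsigma\ra,\qquad
\beta=\beta^0+\om^{-1}\pa_t^{-1}\big(\mu_1(1+\alpha')-\varsigma\big).
\]
Then $\alpha,\beta$ are odd, $\alpha,\beta^0=O(\e^3)$, $\beta=O(\e^2)$, the first two relations in \eqref{mu} hold, and
\begin{equation}\label{prop}
(1+a_1)(1+\beta_x)^2=\mu_2(1+\alpha').
\end{equation}
Let $\Psi$ be as in Lemma \ref{lem:tame}$(iv)$. The chain rule and \eqref{prop} give
\begin{equation}\label{step1}
\mL\PP\Psi=(1+\alpha')\Psi(\mL_1+\mR_1),\qquad
\mL_1=\om\pa_t+(\mu_2\pa_{xx}+a_6\pa_x+a_8)\mH+a_7\pa_x+a_9,
\end{equation}
where
\[
\Psi a_6=\frac{(1+a_1)\beta_{xx}+a_2(1+\beta_x)}{1+\alpha'},\quad
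\Psi a_7=\frac{\om\beta_t+a_3(1+\beta_x)}{1+\alpha'},\quad
\Psi a_8=\frac{a_4}{1+\alpha'},\quad \Psi a_9=\frac{a_5}{1+\alpha'}.
\]
The remainder $\mR_1$ consists of $(\mu_2\pa_{xx}+a_6\pa_x+a_8)(\Psi^{-1}\mH\Psi-\mH)$ and of rank one terms due to $\PP$ and $\mR_0$. Thus $\e^{-2}\mR_1$ is smoothing. The new coefficients are $O(\e^2)$; $a_7,a_8$ are even and $a_6,a_9$ are odd.

The $x$-mean of a function $a$ at time $t+\alpha(t)$ is $\la(1+\beta_x)\Psi a\ra_x(t)$. For $a_6$ this equals
\[
\mu_2\Big\la\frac{\beta_{xx}}{1+\beta_x}+\frac{a_2}{1+a_1}\Big\ra_x=0
\]
by \eqref{prop} and \eqref{str}. For $a_7$ it equals $\mu_1$, by the choice of $\beta$.

\subsection{Descent method}

Let $D=-i\pa_x$, and let $\Pi_+$ be the projection on the modes $j\ge1$, where $\mH=-i$. Replacing $\mH$ by $-i$ in $\mL_1$ gives
\[
\mL_+=\mL_0+p_1\pa_x+p_0,\qquad \mL_0:=\om\pa_t-i\mu_2\pa_{xx}+\mu_1\pa_x,
\]
with $p_1=a_7-\mu_1-ia_6$ and $p_0=a_9-ia_8$. Since $\la p_1\ra_x=0$, we can solve $2i\mu_2\ph_x=p_1$. Then
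\[
e^{-\ph}\mL_+e^{\ph}=\mL_0+\big\{\om\ph_t-i\mu_2(\ph_{xx}+\ph_x^2)+(\mu_1+p_1)\ph_x+p_0\big\}.
\]
Choose the function $\la\ph\ra_x(t)$, with zero mean, so that the expression in braces has constant $x$-mean. Write that expression as $i\mu_0+w$, with $\la w\ra_x=0$.

Next put $f_0=1$ and solve, for $0\le\nu<\tau$,
\begin{equation}\label{rec}
2\mu_2\pa_xf_{\nu+1}+\mL_0f_\nu+wf_\nu=i\sum_{n=1}^{\nu}\mu_{-n}f_{\nu-n},\qquad \la f_{\nu+1}\ra=0 .
\end{equation}
For $\nu=0$ this determines $f_1-\la f_1\ra_x$. For $\nu\ge1$, the $x$-mean of \eqref{rec} is
\[
\om\pa_t\la f_\nu\ra_x-i\mu_{-\nu}=-\big\la w(f_\nu-\la f_\nu\ra_x)\big\ra_x+i\sum_{n=1}^{\nu-1}\mu_{-n}\la f_{\nu-n}\ra_x .
\]
The right side is already known, so this determines $\mu_{-\nu}$ and $\la f_\nu\ra_x$. Then \eqref{rec} determines $f_{\nu+1}-\la f_{\nu+1}\ra_x$. We end with $\la f_\tau\ra_x=0$. All of $\ph,w,\mu_0$ and $f_\nu,\mu_{-\nu}$ ($\nu\ge1$) are $O(\e^2)$.

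The Fourier coefficients of $p_1$ are real, and those of $p_0$ are imaginary. By induction, those of $\ph$ and $f_\nu$ are real, those of $w$ are imaginary, and every $\mu_\nu$ is real.

Let $\Phi_+=e^\ph\sum_{\nu=0}^\tau f_\nu D^{-\nu}\Pi_+$. For a multiplication operator $f$ we have $[\mL_0,f]=(\mL_0f)+2\mu_2f_xD$. Hence \eqref{rec} says that $\mL_+\Phi_+-\Phi_+\mD$ is a finite sum of terms $aD^{-\nu}\Pi_+$ with $\nu\ge\tau$ and $a=O(\e^2)$. Moreover
\[
\mL_1-\mL_+=(\mu_2\pa_{xx}+a_6\pa_x+a_8)(\mH+i),\qquad (\mH+i)f\,\Pi_+=[\mH,f]\Pi_+ ,
\]
so that $\e^{-2}(\mL_1-\mL_+)\Phi_+$ is smoothing. For real $h$ define
\[
\Phi h:=\la h\ra_x+2\,\mathrm{Re}\,(\Phi_+h).
\]
This operator preserves parity, and $\e^{-2}(\Phi-\Id)$ has order zero. Hence $\Phi^{-1}$ has order zero. Since $\mL_1\la h\ra_x-\la\mD h\ra_x=a_9\la h\ra_x$, we obtain $\mL_1\Phi=\Phi\mD+\mR_2$, where $\e^{-2}\mR_2\Lambda^\tau$ has order zero. Together with \eqref{step1}, this proves \eqref{conj} with
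\[
\Phi_1=\PP\Psi\Phi,\qquad\Phi_2=(1+\alpha')\Psi\Phi,\qquad \mR=\Phi^{-1}(\mR_2+\mR_1\Phi).
\]
The assertion on $\mR$ holds because $\Lambda^{-\tau}\Phi\Lambda^\tau$ has order zero. \qed

\section{Inversion of the transformed linearized operator}\label{sec:inv}

For $j\ge1$ put
\[
\Delta_j:=\min_{l\ne-j^2}|\lm_{l,j}| .
\]
By \eqref{mu}, $|\lm_{l,j}-\om(l+j^2)|\le C\e^2j^2$. So there is $\kappa_0>0$ such that, on all of $\mO$,
\begin{equation}\label{cut}
\Delta_j\ge1/2\qquad\text{if }\e j\le\kappa_0 .
\end{equation}

\begin{lemma}[Approximate Newton step]\label{lem:inv}
There is a tame function $Z\in X_0$, with $\|Z\|_0\le C\|F(U)\|_\s$, that has the following property. If $N\ge1$ and $\Delta_j\ge\frac18j^{-\tau}$ for $1\le j\le N$, then
\begin{equation}\label{newton}
\|F(U)-F'(U)Z\|_0\le C_sN^{\s-s}(1+\|U\|_s),\qquad \s\le s\le r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta$ be smooth and even, with $\vartheta=0$ near $0$ and $\vartheta=1$ outside $(-\frac18,\frac18)$. Define multipliers $E$ and $\mE$ as follows. On $V$ put $E=\pa_t^{-1}$ and $\mE=0$. On $W$ their symbols are
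\[
\frac{\vartheta(\la j\ra^\tau\lm_{l,j})}{i\lm_{l,j}}\qquad\text{and}\qquad 1-\vartheta(\la j\ra^\tau\lm_{l,j}).
\]
The derivatives of these symbols with respect to $\om$ and the $\mu_\nu$ grow polynomially in $(l,j)$. Hence $\Lambda^{-\tau}E$ and $\mE$ have order zero. So does the parity preserving operator
\[
\mA:=P_\e^{-1}(\mD+\mR)E+\mE=\Pi_W+\e^{-2}\mD\pa_t^{-1}\Pi_V+(\Pi_V+\e^2\Pi_W)\,\e^{-2}\mR E .
\]
We claim that $\mA$ is invertible on $Y$. In the operator norm of $L^2$, the block $\Pi_V\mA\Pi_W$ is bounded, and $\|\Pi_W\mA-\Pi_W\|\le C\e^2$. It remains to study $\Pi_V\mA\Pi_V$.

Write $\Phi_1=\PP+\e^2B_1$, $\Phi_2=\Id+\e^2B_2$ and $\mD+\mR=L+\e^2B$. The terms of order $\e^2$ in \eqref{conj} give $\mN'(U)\PP+LB_1=B+B_2L$ at $\e=0$. Since $\Pi_VL=L\Pi_V=0$, it follows that
\[
\Pi_V\mA\Pi_V=A_\xi\pa_t^{-1}\qquad\text{at }\e=0,\ U=\bar v(\xi).
\]
This block is uniformly continuous on $\mO$ in the operator norm of $L^2$. Indeed, the multiplier $\e^{-2}\mD\pa_t^{-1}\Pi_V$ has eigenvalues $\e^{-2}(\om-\Om_j/j^2)$, which are Lipschitz uniformly in $j\ge1$. The operator $\e^{-2}\mR$ is bounded $L^2\to L^2$ and Lipschitz as an operator $H^\s\to L^2$. By interpolation it is H\"older as an operator $H^1\to L^2$, and $\pa_t^{-1}\Pi_V$ maps $L^2$ into $H^1$.

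Let $\Pi'$ be the projection on $V_1\cap X$, and add to $\mA$ the finite rank operator $(\Id-A_\xi\pa_t^{-1})\Pi'$. This operator has order zero, preserves parity and vanishes on $Y$. By Lemma \ref{lem:bif}, for small $\delta_0$ the sum is close to a block triangular operator with uniformly bounded inverse on $L^2$. By Lemma \ref{lem:tame}$(ii)$ its inverse has order zero. The restriction of that inverse to $Y$ is the required $\mA^{-1}$.

Put $Q=P_\e^{-1}\Phi_2P_\e$. The operators $Q^{\pm1}=\Id+P_\e^{-1}(\Phi_2^{\pm1}-\Id)P_\e$ are tame. Define $Z:=\Phi_1E\mA^{-1}Q^{-1}F(U)$. By \eqref{conj}, $F'(U)\Phi_1E=Q(\mA-\mE)$, so that
\[
F(U)-F'(U)Z=Q\,\mE\,\mA^{-1}Q^{-1}F(U).
\]
Under the hypothesis of the lemma, $\mE$ vanishes on the modes $|j|\le N$. Since $\mA^{-1}Q^{-1}F(U)$ is tame, \eqref{newton} follows after increasing $\s$.
\end{proof}

\section{Nash-Moser iteration}\label{sec:NM}

\begin{proposition}\label{prop:NM}
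Given $s_1\ge4$, there is $r_0=r_0(\tau,M,s_1)$ such that the following holds for $r\ge r_0$. There exist $\e_*>0$ and a map $U\in C^M([0,\e_*]\times I;H^{s_1+\s})$, with $(U(\e,\xi),\e,\xi)\in\mO$, such that
\[
U(\e,\xi)-\bar v(\xi)\in X_0\cap H^{r-r_0},\qquad U(0,\xi)=\bar v(\xi),\qquad \|F(U(\e,\xi))\|_0\le C\e^{M+1}.
\]
If $g\in C^\infty$, then $U(\e,\xi)\in C^\infty(\T^2)$. Moreover $F(U(\e,\xi))=0$ whenever
\begin{equation}\label{good}
\Delta_j(U(\e,\xi))\ge\tfrac12j^{-\tau}\qquad\forall j\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{The scheme.} Let $N_0\ge2$ and $N_{n+1}=N_n^{3/2}$, and let $\Pi_n$ be the projection on the modes $|(l,j)|\le N_n$. Put $\gamma_n=\frac14-2^{-n-3}$. Take smooth functions $\vartheta_n:\R\to[0,1]$, with $i$-th derivatives bounded by $C_i2^{ni}$, that vanish on $[-\gamma_n,\gamma_n]$ and equal $1$ outside $(-\gamma_{n+1},\gamma_{n+1})$. For all $(\e,\xi)$ define
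\[
U_0=\bar v(\xi),\qquad U_{n+1}=U_n+h_n,\qquad h_n=-\chi_n\Pi_nZ(U_n),
\]
\[
\chi_n=\prod_{i\le n}\ \prod_{1\le j\le N_i}\ \prod_{l\ne-j^2}\vartheta_n\big(j^\tau\lm_{l,j}(U_i)\big).
\]
Only factors with $|l|\le CN_n^2$ can differ from $1$. Note that $\chi_{n+1}\ne0$ implies $\chi_n=1$. In turn, $\chi_n=1$ implies that \eqref{newton} holds at $U_n$ with $N=N_n$.

\emph{Convergence.} Let $6\s\le s\le r$. As long as the iterates stay in $\mO$, we have $\|h_n\|_s\le C_sN_n^\s(1+\|U_n\|_s)$. Since $N_0\cdots N_{n-1}\le N_n^2$, this gives
\begin{equation}\label{high}
\|U_n\|_s\le C_sN_n^{2\s+1},\qquad \|h_n\|_s\le C_sN_n^{3\s+1},
\end{equation}
with $C_s$ independent of $N_0$. Splitting $F(U_n)$ with $\Pi_n$ in the bound $\|Z\|_0\le C\|F\|_\s$, we get
\[
\|h_n\|_0\le C_s\chi_n\big(N_n^\s\|F(U_n)\|_0+N_n^{4\s+1-s}\big).
\]
If $\chi_n=1$, then $F(U_{n+1})$ is the sum of $F-F'Z$ and $F'(\Id-\Pi_n)Z$, both evaluated at $U_n$, and of a Taylor remainder with $L^2$ norm at most $C\|h_n\|_4^2$. Therefore
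\begin{equation}\label{res}
\|F(U_{n+1})\|_0\le C_s\big(N_n^{4\s+1-s}+N_n^{2\s}\|h_n\|_0^2\big)\qquad\text{if }\chi_n=1 .
\end{equation}
Thus $\zeta_n:=\sup_{\e,\xi}\|h_n\|_0$ satisfies
\begin{equation}\label{zeta}
\zeta_{n+1}\le C_s\big(N_n^{4\s}\zeta_n^2+N_n^{6\s-s}\big),\qquad \zeta_0\le C\e_* ,
\end{equation}
where the second bound comes from Lemma \ref{lem:bif}. Let $\bar a\ge8\s+\tau+M+3$ be an integer, to be fixed below in terms of $\tau,M,s_1$. Take $r_0=2\bar a+24\s$ and $s=2\bar a+6\s$. Choose $N_0$ large and then $\e_*$ small. By induction $\zeta_n\le N_n^{-\bar a}$, and the iterates stay in $\mO$ because $\sum N_n^{\s-\bar a}\le\delta_0$. So $U_n$ converges to a limit $U$, with
\begin{equation}\label{tail}
\|U-U_n\|_\s\le2N_n^{\s-\bar a},\qquad \|F(U_{n+1})\|_0\le CN_{n+1}^{-\bar a}\quad\text{if }\chi_n=1.
\end{equation}
At $\e=0$ all the $h_n$ vanish.

\emph{The equation.} Assume \eqref{good}. For $j\le N_i$, the values of $\lm_{l,j}$ at $U$ and at $U_i$ differ by at most $CN_i^{2+\s-\bar a}\le\frac14j^{-\tau}$. Hence $\chi_n=1$ for all $n$, and $F(U)=0$. For general $(\e,\xi)$ with $\e>0$ small, let $n$ be the last index with $\e N_n\le\kappa_0$. Then $\chi_n=1$ by \eqref{cut}, and \eqref{tail} gives $\|F(U)\|_0\le CN_{n+1}^{\s-\bar a}\le C\e^{M+1}$.

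\emph{Dependence on the parameters.} From now on constants may depend on $N_0$ and $\e_*$. The formula for $h_n$ defines a $C^{M+1}$ function of $(U_0,\dots,U_n,\e,\xi)\in(H^\s)^{n+1}\times\R^2$ with values in $H^\s$. Its derivatives are bounded by $CN_n^{\s_1}$, where $\s_1$ depends only on $\tau$ and $M$. Let $D_n=1+\max_{i\le n}\|U_i\|_{C^{M+1}(H^\s)}$. By interpolation, derivatives of $U_i$ of order $p$ in $(\e,\xi)$ are bounded by $CD_n^{p/(M+1)}$. The chain rule then gives $\|h_n\|_{C^{M+1}(H^\s)}\le CN_n^{\s_1}D_n$. As in \eqref{high}, this is at most $CN_n^{3\s_1+1}$. Interpolating with the bound on $\zeta_n$,
\[
\|h_n\|_{C^M(H^{s_1+\s})}\le CN_n^{\,s_1+\s+3\s_1+1-\bar a/(M+1)} .
\]
We fix $\bar a$ so large that the exponent is negative. Then $U\in C^M(H^{s_1+\s})$.

\emph{Regularity.} Use \eqref{zeta} with $s=r$. A bound $\zeta_n\le CN_n^{-a}$ implies the same bound with $a$ replaced by $\frac23\min\{2a-4\s,\,r-6\s\}$. Starting from $\bar a$, finitely many steps give $\zeta_n\le CN_n^{-r/2}$. Interpolation with \eqref{high} yields $\|h_n\|_{r-8\s}\le CN_n^{1-\s}$, so $U\in H^{r-8\s}$. The sequence does not depend on $r\ge r_0$, and the $C^\infty$ case follows.
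\end{proof}

\section{The set of parameters}\label{sec:par}

We now evaluate $\mu_\nu,\Om_j,\Delta_j$ at $U(\e,\xi)$, with $s_1=s$, and $O(\cdot)$ has its usual meaning. We call $(\e,\xi)$ \emph{good} if \eqref{good} holds. By \eqref{cut}, only the indices $j>\kappa_0/\e$, $|l|\le2j^2$ matter. The quotients of the remainders in \eqref{mu} by the indicated powers of $\e$ are $C^M$ functions of $(\e,\xi)$, and so is $\e^{-3}\la a_1\ra$. Hence, for $j\ge\kappa_0/(2\e)$,
\begin{equation}\label{deps}
\pa_\e(\Om_j/\om)=j^2\big(-6\e+O(\e^2)\big),\qquad \pa_\xi(\Om_j/\om)=O(\e^3j^2).
\end{equation}
We shall use the classical sublevel estimate (see for instance \cite{CCW}): if $\phi\in C^i$ and $|\phi^{(i)}|\ge\theta>0$ on an interval, then on that interval
\begin{equation}\label{sub}
|\{|\phi|\le\eta\}|\le C_i(\eta/\theta)^{1/i}.
\end{equation}

\subsection{Zero mean: proof of Theorem \ref{thm1}}

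Take $\tau=q+3$ and $M=4q+16$.

\begin{lemma}\label{lem:root}
Let $G(\e,\xi)$ be $C^M$ for small $\e\ge0$ and small $|\xi|$, with $G(0,\xi)=\kappa_m\xi^3$. For small $\delta$, the interval $[\delta/2,\delta]$ is the union of a set of measure at most $C\delta^q$ and of five Borel sets. On each of the five there is a function $\xi(\e)$, with Lipschitz constant $C\delta^{-2/3}$, such that $G(\e,\xi(\e))=0$ and $|\xi(\e)|\le C\e^{1/3}$.
\end{lemma}

\begin{proof} See Appendix \ref{app:root}. \end{proof}

If $b\notin\N$, use the regular setting with $0\in I$, and put $\xi(\e)=0$ on $[\delta/2,\delta]$. If $b\in\N$, use the degenerate setting and apply Lemma \ref{lem:root} to $G=\Gamma(U(\e,\xi),\xi)$. In both cases $u=\e U(\e,\xi(\e))$ solves \eqref{eq2} when $(\e,\xi(\e))$ is good. It is even, has zero mean and the required regularity, and $\|u-\e\bar v\|_s\le C\e(\e+|\xi(\e)|)$.

Let $\e,\e'$ belong to the same one of the sets on which $\xi$ is Lipschitz, and let $j>\kappa_0/\delta$. By \eqref{deps}, the values of $\Om_j/\om$ at $(\e,\xi(\e))$ and $(\e',\xi(\e'))$ differ by at least
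\[
j^2(2\delta-C\delta^{7/3})|\e-\e'|\ge|\e-\e'| .
\]
So each pair $(l,j)$ removes from that set a subset of diameter at most $j^{-\tau}$. The total measure removed from $[\delta/2,\delta]$ is at most $C\delta^q+C\sum_{j>\kappa_0/\delta}j^{2-\tau}\le C\delta^q$. Summing over dyadic $\delta$ completes the proof. \qed

\subsection{Exceptional nonlinearities}

In the rest of this section $g\in C^\infty$ and the setting is the regular one. Let $S(c)\notin\N$. At $\e=0$ the operator $F'(\bar v(c))=\Pi_V\mN'(\bar v(c))+L$ is block triangular. By Lemma \ref{lem:bif} it has an inverse $Y\to X_0$, which is bounded on every $H^s$ and meromorphic in $c\in(-c_*,c_*)$. So $F=0$ has a unique formal solution
\[
\hat U=\bar v(c)+\sum_{n\ge1}\e^nU^{(n)}(c),\qquad U^{(n)}(c)\in X_0\cap C^\infty .
\]
Insert $\hat U$ in the formulas of Section \ref{sec:red}, expanding compositions by Taylor's formula. We obtain formal series $\hat\mu_\nu$ in $\e$, for all $\nu\le2$. Their coefficients are meromorphic in $c$, and analytic where $S(c)\notin\N$. Since $F(U(\e,c))=O(\e^{M+1})$, the series $\hat U$ and $\hat\mu_\nu$ give the Taylor expansions of $U(\e,c)$ and $\mu_\nu(\e,c)$ up to order $M$.

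By \eqref{mu}, $\pa_c\hat\mu_2=O(\e^3)$, $\pa_c\hat\mu_1=3S'(c)\e^2+O(\e^3)$, and $\pa_c\hat\mu_\nu=O(\e^2)$ for $\nu\le0$. Therefore the equation
\begin{equation}\label{z}
\sum_{\nu\le2}\pa_c\hat\mu_\nu\,z^{2-\nu}=0
\end{equation}
has a unique formal solution $z=\sum_{n\ge1}z_n(c)\e^n$. The $z_n$ are meromorphic, and analytic where $c\ne0$ and $S(c)\notin\N$.

\begin{definition}\label{def:exc}
The nonlinearity is \emph{exceptional} for $\bar v$ if every $z_n(c)$ is constant and $g_{y_5}$ does not vanish identically in any neighbourhood of $\T\times\{0\}$.
\end{definition}

\begin{proof}[Proof of Proposition \ref{prop:rare}]
Part $(i)$ holds by definition. Write $\bar v(c)=c+w$, where $w=\sum_{\mK}v_k(e_k+e_{-k})$ depends only on $c^2$.

$(ii)$ Let $\e^p\phi(c)$ be the first term of $\hat\mu_2$ that depends on $c$. Then $z_{p-2}=-\phi'/(3S')$. Since $S'$ is a multiple of $c$, it suffices to check that $\phi$ is not even. By Lemma \ref{lem:ker}, a product of three elements of $V$ with zero mean has zero mean.

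For $u(\mH u_{xx})^3$, \eqref{mu} gives $p=3$ and $\phi=3c\la(\mH w_{xx})^2\ra$.

In the second example $a_1=\e^3(|D|\hat U)^3$. Here $U^{(1)}\in V$ and $\Pi_WU^{(2)}=-L^{-1}\Pi_W\pa_x(3cw^2+w^3)$. So $\hat\mu_2=1+3\e^5\la(|D|w)^2|D|\Pi_WU^{(2)}\ra+O(\e^6)$. The symbol of $|D|L^{-1}\pa_x$ is $(k+k')^2/(2kk')$ on $e_ke_{k'}$, and $-(k-k')/(2k')$ on $e_ke_{-k'}$ for $k>k'$. The part of the coefficient of $\e^5$ that is odd in $c$ is therefore
\[
-36c\Big(\sum_kk^2v_k^4+\sum_{k>k'}(3kk'+k'^2)v_k^2v_{k'}^2\Big)\not\equiv0 .
\]

$(iii)$ Take two polynomials whose difference is $au^p+O(u^{p+2})$, with $a\ne0$ and $p\ge3$ odd. The corresponding series $\hat U$ differ by $O(\e^{p-2})$. So $a_1,\dots,a_5$ and all the $\hat\mu_\nu$ differ by $O(\e^p)$, and the two series $\hat\mu_2$ differ by $a\e^p\la\bar v(c)^p\ra+O(\e^{p+1})$. By \eqref{z}, the two coefficients $z_{p-2}$ differ by $-a\,\pa_c\la\bar v(c)^p\ra/(3S'(c))$. If both were constant, $\la\bar v(c)^p\ra$ would be even in $c$. But its odd part is $\sum_{i\text{ odd}}\binom pic^i\la w^{p-i}\ra$, which is positive for $c>0$.
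\end{proof}

\subsection{All frequencies: proof of Theorem \ref{thm2}$(i)$}

If $(\e,c)$ is good, then $c\in\mC_\e$ by Proposition \ref{prop:NM}. We claim that there are integers $p,d$, independent of $\tau$ and $M$, with the following property. If $\tau\ge p$, $M\ge p+d+1$ and $\e$ is small, then
\begin{equation}\label{trans}
\max_{1\le i\le d}|\pa_c^i(j^{-2}\Om_j)|\ge\kappa j^{-p}\qquad\forall c\in I,\ j>\kappa_0/\e .
\end{equation}

Suppose first that $g_{y_5}=0$ near $y=0$. Then $\mu_2=1$ and $\pa_c^2\Om_j=j\e^2(3S''+O(\e))$. So \eqref{trans} holds with $d=2$, $p=3$.

Otherwise, let $z_n$ be the first non-constant coefficient, and put $p=n+2$. Choose $c_1,c_2\in I\setminus\{0\}$ with $z_n(c_1)\ne z_n(c_2)$. Let $\Xi(c;\e,z)$ be the part of total degree at most $p$ in $(\e,z)$ of the left side of \eqref{z}. For $j>\kappa_0/\e$,
\begin{equation}\label{Xi}
\pa_c(j^{-2}\Om_j)=\Xi(c;\e,1/j)+O(\e^{p+1})\qquad\text{in }C^{M-p-2}(I).
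\end{equation}
Let $z^{(i)}=\sum_{n'\le n}z_{n'}(c_i)\e^{n'}$ for $i=1,2$. Then $\Xi(c_i;\e,z^{(i)})=O(\e^{p+1})$, and $|\pa_z\Xi(c_i;\e,z)|\ge\kappa\e^2$ for $z=O(\e)$. Since $|z^{(1)}-z^{(2)}|\ge\kappa\e^n$, the number $1/j$ is at distance at least $\kappa\e^n/2$ from one of the $z^{(i)}$. Hence $\sup_{c\in I}|\Xi(c;\e,1/j)|\ge\kappa\e^p$.

The functions $\Xi(\cdot\,;\e,z)$ lie in a fixed finite-dimensional space of analytic functions on $I$. A nonzero analytic function has no zero of infinite order. By compactness of $I$ and of the unit sphere, there are $d$ and $\kappa$ such that $\max_{0\le i<d}|\phi^{(i)}(c)|\ge\kappa\sup_I|\phi|$ for all $c\in I$ and all $\phi$ in that space. With \eqref{Xi}, this proves \eqref{trans}.

Now take $\tau=d(2p+q+4)$ and $M=p+d+1$, and fix any small $\e$. The functions $j^{-2}\Om_j$ are bounded in $C^{d+1}(I)$. So $I$ splits into $Cj^p$ intervals, on each of which one of the derivatives in \eqref{trans} has modulus at least $\kappa j^{-p}/2$. By \eqref{sub}, each pair $(l,j)$ removes a set of $c$ of measure at most $Cj^{2p-\tau/d}$. The total is at most
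\[
C\sum_{j>\kappa_0/\e}j^{2+2p-\tau/d}\le C\e^{q+1}\le\e^q . \tag*{\qed}
\]

\subsection{Intervals of frequencies: proof of Theorem \ref{thm2}$(ii)$}

Shrink $I$ so that $0\notin I$. Take $M=3$, $\tau_0=q+8$ and $\tau=\tau_0+19$. For small $\e$, the function $\Delta_j$ is $j^2$-Lipschitz in $(\e,c)$ for the maximum norm. By \eqref{mu} there is $\theta>0$ such that, for $j\ge\kappa_0/(2\e)$,
\begin{equation}\label{dc}
2\theta\e^2j\le|\pa_c\Om_j-j^2\pa_c\mu_2|\le C\e^2j .
\end{equation}
For the same $j$ and $0<\eta\le1$ we also have
\begin{equation}\label{star}
\big|\{c\in I:\ \Delta_j<\eta,\ |\pa_c\Om_j|\ge\theta\e^2j\}\big|\le Cj^6\eta .
\end{equation}
Indeed $|\pa_c^2\Om_j|\le Cj^2$, so this set is covered by $Cj^3$ intervals on which $|\pa_c\Om_j|\ge\kappa/j$. On each of them, each of $Cj^2$ values of $l$ contributes at most $Cj\eta$.

It suffices to prove the following for each small $\e$: either $\mC_\e\ne\emptyset$, or there is an open interval within distance $\e^{q+1}$ of $\e$ on which $\mC_{\e'}\ne\emptyset$. Applying this to the points of the middle third of $[\e_0,\e_0+\e_0^q]$ gives the theorem. Let
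\[
I_n:=\{c\in I:\ \Delta_j(\e,c)\ge\tfrac12j^{-\tau_0}\ \text{ for all }j<n\}.
\]

\emph{Case 1: $n|\pa_c\mu_2(\e,c)|\le\theta\e^2$ for all $n>\kappa_0/\e$ and all $c\in I_n$.} By \eqref{dc} and \eqref{star}, $|I_n\setminus I_{n+1}|\le Cn^{6-\tau_0}$ for these $n$. By \eqref{cut}, smaller $n$ remove nothing. So $\bigcap I_n\ne\emptyset$, and $\mC_\e\ne\emptyset$.

\emph{Case 2: $n|\pa_c\mu_2(\e,c_0)|>\theta\e^2$ for some $n>\kappa_0/\e$ and some $c_0\in I_n$.} Consider the points $(\e',c)$, with $c\in I$, at distance less than $n^{-\tau_0-3}$ from $(\e,c_0)$. This distance is smaller than $\e^{q+1}$. At these points \eqref{good} holds for $j<n$, by the Lipschitz bound and \eqref{cut}. Also $n|\pa_c\mu_2|\ge\theta\e^2/2$ there. By \eqref{dc} there is a constant $C_1$ such that $|\pa_c\Om_j|\ge\theta\e'^2j$ at these points for all $j\ge C_1n$.

For the indices $n\le j<C_1n$ we move $\e'$. By \eqref{deps}, the inequalities $\Delta_j(\e',c_0)>n^{-\tau_0-8}$ for these $j$ fail only on a set of $\e'$ of measure at most $Cn^{-\tau_0-5}$. So they hold on a nonempty open subset of $\{|\e'-\e|<n^{-\tau_0-3}\}$. Fix $\e'$ in that subset. By the Lipschitz bound, \eqref{good} holds for all $j<C_1n$ when $|c-c_0|\le n^{-\tau_0-11}$. By \eqref{star}, the indices $j\ge C_1n$ remove from these $c$ a set of measure at most $Cn^{7-\tau}=Cn^{-\tau_0-12}$. Some $c$ remains, so $\mC_{\e'}\ne\emptyset$. \qed

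\section{A nonlinearity with gaps}\label{sec:gap}

We prove Theorem \ref{thm3}. The construction rests on the identity
\begin{equation}\label{id}
\om u_t+\mH u_{xx}+\pa_x(u^3)-\frac3j\,u^2\mH u_{xx}
=\Big(1-\frac{3u^2}j\Big)\Big\{(\om\pa_t+j\pa_x)\Theta(u)+(\mH\pa_{xx}-j\pa_x)u\Big\},
\end{equation}
where $\Theta'(u)=(1-3u^2/j)^{-1}$. Let $j,l$ be positive integers with $\om l=j^2$. The two operators in braces are skew-adjoint, and both annihilate $\sin(jx-l(t-t_0))$ for every $t_0$. We shall add a small term that cannot be orthogonal to this function.

\emph{Construction.} For both profiles, $(\bar v,\mH\bar v)$ never vanishes: for $\mK=\{2,3\}$ this is because the two amplitudes differ. Moreover $t\mapsto\bar v(t,0)$ attains its maximum on $\T$ only at $t=0$, and $\pa_t\mH\bar v(0,0)<0$. Fix $t_1\in(0,\pi)$ such that $\pa_t\mH\bar v(t,0)<0$ for $|t|\le t_1$. Choose smooth functions as follows.
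\begin{itemize}
\item $\chi$ is radial, has compact support in $\R^2\setminus\{0\}$, and equals $1$ near the range of $(\bar v,\mH\bar v)$.
\item $\zeta\ge0$ equals $1$ near $\bar v(0,0)$ and vanishes near $\{\bar v(t,0):t_1\le|t|\le\pi\}$.
\item $\psi\ge0$ is even and supported in $[-1,1]$, with $\psi(0)>0$.
\item $\phi\not\equiv0$ is odd, nonnegative on $[0,\infty)$, and supported in $\{1\le|y|\le2\}$.
\end{itemize}
Put $p_n=(n!)^2$ and
\[
\e_n=(3p_n)^{-1/2},\qquad j_n=(p_n+1)^n,\qquad l_n=\frac{p_nj_n^2}{p_n+1},\qquad \eta_n=j_n^{-3}.
\]
Then $l_n$ is an integer, $(1+3\e_n^2)l_n=j_n^2$, and $j_n\ge\e_n^{-n}$. For $|x|\le\pi$ define
\[
f_n=\psi\Big(\frac x{\eta_n^2}\Big)\,\zeta\Big(\frac{y_1}{\e_n}\Big)\,\phi\Big(\frac{y_2}{\e_n\eta_n}\Big),\qquad
g=\sum_{n\ge n_0}\chi\Big(\frac{y_1}{\e_n},\frac{y_2}{\e_n}\Big)\Big(-\frac{3y_1^2y_5}{j_n}+\delta_nf_n\Big).
\]
Here $\delta_n>0$ is so small that the term containing it has $C^n$ norm at most $2^{-n}$. The other term has $C^r$ norm at most $C_r\e_n^{n-r}$ on $\{|y|<1\}$. So $g\in C^\infty$, and $g$ vanishes to infinite order at $y=0$. It is of type (II) and satisfies \eqref{rev}. For $n_0$ large the summands have disjoint supports.

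\emph{No solution for $\e=\e_n$.} Let $\varrho$ be small and $n$ large. Suppose that $u=\e_nU$ solves \eqref{eq2} with $\|U-\bar v\|_4\le\varrho$. Then $U$ and $\mH U$ are $C^2$-close to $\bar v$ and $\mH\bar v$. Along $u$ the $n$-th cutoff $\chi$ equals $1$ and the others vanish. By \eqref{id},
\begin{equation}\label{orth}
\int_{\T^2}\frac{f_n(x,u,\mH u)\,\sin(j_nx-l_n(t-t_0))}{1-3u^2/j_n}\,dt\,dx=0\qquad\forall t_0\in\R .
\end{equation}
On $[-t_1,t_1]$ the derivative of $\mH U(\cdot,0)$ lies between $-C$ and $-\kappa$. Let $t_0$ be its unique zero there. It satisfies $|t_0|\le C\varrho$, so $\zeta(U)=1$ in a neighbourhood of $(t_0,0)$ independent of $n$. In particular $f_n(x,u,\mH u)\not\equiv0$.

At any point where $f_n(x,u,\mH u)\ne0$ we have $|x|\le\eta_n^2$, $|t|<t_1$ and $\eta_n\le|\mH U|\le2\eta_n$. It follows that $\kappa\eta_n\le|t-t_0|\le C\eta_n$, and that $t_0-t$ has the sign of $\mH U$. Now $j_n\eta_n^2\ll l_n\eta_n\ll1$. So the sine in \eqref{orth} is nonzero at that point and has the sign of $\mH U$, which is the sign of $f_n$. The integral is therefore positive, a contradiction.

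\emph{Intervals.} The embedding $H^4\subset C^2(\T^2)$ is compact, and $\mH$ is bounded on $H^4$. Hence the set of small $\e>0$ for which \eqref{eq2} has a solution with $\|u-\e\bar v\|_4\le\varrho\e$ is relatively closed. Its complement contains an open interval around $\e_n$ for every large $n$. \qed

\appendix

\section{Tame estimates}\label{app:tame}

\begin{proof}[Proof of Lemma \ref{lem:tame}]
We use the classical tame inequalities for products, compositions and changes of variables; see \cite[Appendix B]{Ba} and \cite{Ha}. For integer $s$ they are
\[
\|ab\|_s\le C_s(\|a\|_s\|b\|_2+\|a\|_2\|b\|_s),\qquad \|f(\cdot,a)\|_s\le C_s\|f\|_{C^s}(1+\|a\|_s)
\]
on $\T^2$, the second for $a$ bounded in $L^\infty$ (on $\T^3$ they are the same). If $\|Dp\|_{L^\infty}\le\frac12$ and $s\ge1$, then
\[
\|h\circ(\mathrm{id}+p)\|_s\le C_s(\|h\|_s+\|p\|_{C^s}\|h\|_1),\qquad \|(\mathrm{id}+p)^{-1}-\mathrm{id}\|_{C^s}\le C_s\|p\|_{C^s}.
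\]
Differentiating one of these operations with respect to a parameter gives an expression of the same kind, with one more derivative. For instance $\dot\Psi h=\dot\alpha\,\Psi h_t+\dot\beta\,\Psi h_x$. So $M+1$ derivatives in the parameters cost a number of derivatives that does not depend on $s$. This proves the assertions on tame functions and tame operators in $(i)$, and the tameness of $\Psi^{\pm1}$. Let $\Psi_\theta$ be the change of variables defined by $\theta\alpha,\theta\beta$. Then
\[
\Psi h-h=\int_0^1(\alpha\Psi_\theta h_t+\beta\Psi_\theta h_x)\,d\theta ,
\]
which gives $\Psi^{\pm1}=\Id+O(\e^2)$.

Let $T_z$ be the translation by $z\in\R^2$. The commutators in $|A|_s$ are the strong derivatives of $z\mapsto T_zAT_{-z}$, and their norms do not depend on $z$. The Landau-Kolmogorov inequality gives $|A|_i\le C_s|A|_0^{1-i/s}|A|_s^{i/s}$. By the Leibniz rule,
\[
|AB|_s\le C_s(|A|_s|B|_0+|A|_0|B|_s),\qquad \|Ah\|_s\le C_s(|A|_0\|h\|_s+|A|_s\|h\|_0).
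\]
In the same way, $\ad_\pa(A^{-1})=-A^{-1}(\ad_\pa A)A^{-1}$ gives $|A^{-1}|_s\le C_s(1+|A|_s)$ when $|A|_0$ and $|A^{-1}|_0$ are bounded. Differentiability of $A^{-1}$ in the parameters follows from $A^{-1}-\tilde A^{-1}=A^{-1}(\tilde A-A)\tilde A^{-1}$. Finally $|\Lambda^{-i}a\Lambda^i|_s\le C\|a\|_{C^{s+|i|}}$. This completes $(i)$ and $(ii)$.

An operator $h\mapsto\int_\T K(t,x,x')h(t,x')\,dx'$ with $K$ tame on $\T^3$ is smoothing. Indeed, commutators and factors $\pa_x$ on either side only differentiate $K$. The same argument applies to $h\mapsto a\la a'h\ra$. The kernel of $\mH$ is $\frac1{2\pi}\cot\frac{x-x'}2$, so the kernel of $[\mH,a]$ is $\frac1{2\pi}(a(t,x')-a(t,x))\cot\frac{x-x'}2$. This is tame by Taylor's formula, which proves $(iii)$.

Let $(t+\tilde\alpha(t),x+\tilde\beta(t,x))$ be the inverse diffeomorphism, and put $B=\frac12(\tilde\beta(t,x)-\tilde\beta(t,x'))$. Changing variable in the singular integral, we find that $\Psi^{-1}\mH\Psi-\mH$ has kernel
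\[
-\frac1\pi\,\pa_{x'}\log\Big(\cos B+\sin B\,\cot\frac{x-x'}2\Big).
\]
The argument of the logarithm is $1+O(\e^2)$ as a tame function on $\T^3$. This proves $(iv)$.
\end{proof}

\section{Roots of the degenerate equation}\label{app:root}

\begin{proof}[Proof of Lemma \ref{lem:root}]
\emph{Step 1: cube roots.} Let $n=M-2$, and let $f\in C^n$ with $f(0)=0$. We show that $|f|^{1/3}$ is $C\delta^{-2/3}$-Lipschitz on a closed subset of $[\delta/2,\delta]$ whose complement has measure at most $C\delta^q$.

If $f$ vanishes at $0$ to an order $i<n$, the derivative of $|f|^{1/3}$ is $O(\e^{i/3-1})$, and nothing has to be removed. Otherwise $|f'|+|f''|\le C\delta^{n-2}$ on $[0,\delta]$. Keep the points $\e$ at which
\[
|f'|\le|f|^{2/3},\qquad |f''|\le|f|^{1/3}.
\]
At such a point Taylor's formula gives $|f(\e')|\le(|f(\e)|^{1/3}+C|\e-\e'|)^3$ for all $\e'$. So $|f|^{1/3}$ is $C$-Lipschitz on the points kept.

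At a removed point there are $i\in\{1,2\}$ and a dyadic number $\eta\le C\delta^{n-2}$ such that $|f^{(i)}|\ge\eta$ and $|f|\le C\eta^{3/(3-i)}$. Fix $i$ and $\eta$, and split $[\delta/2,\delta]$ into at most $C\eta^{-1/4}$ intervals of length at most $\eta^{1/4}$. Since $n\ge14$, on each of them $f$ differs by $O(\eta^3)$ in $C^2$ from a polynomial $\pi$ of degree less than $n$. The set $\{|\pi^{(i)}|\ge\eta/2\}$ consists of at most $n$ intervals. By \eqref{sub}, its subset where $|\pi|\le C\eta^{3/(3-i)}$ has measure at most $C\eta^{1/2}$. So the measure removed is at most $C\sum_\eta\eta^{1/4}\le C\delta^{(n-2)/4}\le C\delta^q$.

\emph{Step 2: choice of the root.} Solve $G_{\xi\xi}(\e,\xi_0(\e))=0$ by the implicit function theorem, with $\xi_0\in C^n$ and $\xi_0(0)=0$. Then
\[
G(\e,\xi_0(\e)+y)=f_0(\e)+f_1(\e)y+K(\e,y)y^3,
\]
where $f_0,f_1\in C^n$ vanish at $0$, $K\in C^2$ and $K(0,0)=\kappa_m$. Apply Step 1 to $f_0$ and $f_1$. The first of the five sets consists of the remaining points where $f_0=0$; there we take $y=0$. The other four are determined by the signs $\varsigma_0,\varsigma_1\in\{\pm1\}$ of $f_0$ and $f_1$, with $\varsigma_1=1$ if $f_1=0$. For fixed signs consider
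\[
\varsigma_0Q^3+\varsigma_1P^3y+K(\e,y)y^3=0,\qquad Q>0,\ P\ge0,\ \e\ge0\text{ small}.
\]
For small $y$, the function $Ky^3$ is convex on $y>0$ and concave on $y<0$. So there is exactly one small root with $\varsigma_0y<0$, and it satisfies $|y|\le C(Q+P^{3/2})$. At this root the $y$-derivative of the left side is
\[
T=Q^3/|y|+2Ky^2+K_yy^3\ge\kappa(Q^2+P^3+y^2).
\]
Here we used $Q^2\le C(Q^3/|y|+y^2)$ and, from the equation, $P^3\le Q^3/|y|+Ky^2$. The derivatives with respect to $Q$, $P$, $\e$ are bounded by $3Q^2$, $3P^2|y|$, $C|y|^3$, hence by $CT$. Thus $y$ is a Lipschitz function of $(\e,P,Q)$. We conclude by taking $Q=|f_0(\e)|^{1/3}$, $P=|f_1(\e)|^{1/3}$ and $\xi=\xi_0+y$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AWi} D.M. Ambrose, J. Wilkening, \emph{Computation of time-periodic solutions of the Benjamin-Ono equation}, J. Nonlinear Sci. 20 (2010), 277--308.

\bibitem{AWr} D.M. Ambrose, J.D. Wright, \emph{Nonexistence of small doubly periodic solutions for dispersive equations}, Anal. PDE 9 (2016), 15--42.

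\bibitem{Ba} P. Baldi, \emph{Periodic solutions of fully nonlinear autonomous equations of Benjamin-Ono type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 33--77; arXiv:1202.3342.

\bibitem{BBM} P. Baldi, M. Berti, R. Montalto, \emph{KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation}, Math. Ann. 359 (2014), 471--536.

\bibitem{BB1} M. Berti, P. Bolle, \emph{Cantor families of periodic solutions for completely resonant nonlinear wave equations}, Duke Math. J. 134 (2006), 359--419.

\bibitem{BB2} M. Berti, P. Bolle, \emph{Cantor families of periodic solutions for wave equations via a variational principle}, Adv. Math. 217 (2008), 1671--1727.

\bibitem{CCW} A. Carbery, M. Christ, J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. 12 (1999), 981--1015.

\bibitem{CW} W. Craig, C.E. Wayne, \emph{Newton's method and periodic solutions of nonlinear wave equations}, Comm. Pure Appl. Math. 46 (1993), 1409--1498.

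\bibitem{FP} R. Feola, M. Procesi, \emph{Quasi-periodic solutions for fully nonlinear forced reversible Schr\"odinger equations}, J. Differential Equations 259 (2015), 3389--3447.

\bibitem{GKT} P. G\'erard, T. Kappeler, P. Topalov, \emph{On the Benjamin-Ono equation on $\T$ and its periodic and quasiperiodic solutions}, J. Spectr. Theory 12 (2022), 169--193.

\bibitem{GG} M. Ghisi, M. Gobbino, \emph{Higher order Glaeser inequalities and optimal regularity of roots of real functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 12 (2013), 1001--1021.

\bibitem{Ha} R.S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. 7 (1982), 65--222.

\bibitem{Hu} G. Huang, \emph{Infinite-dimensional invariant tori for generalized Benjamin-Ono equations on the circle}, arXiv:2612.03140.

\bibitem{IPT} G. Iooss, P.I. Plotnikov, J.F. Toland, \emph{Standing waves on an infinitely deep perfect fluid under gravity}, Arch. Ration. Mech. Anal. 177 (2005), 367--478.

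\bibitem{LY} J. Liu, X. Yuan, \emph{A KAM theorem for Hamiltonian partial differential equations with unbounded perturbations}, Comm. Math. Phys. 307 (2011), 629--673.

\bibitem{PR} A. Parusi\'nski, A. Rainer, \emph{Optimal Sobolev regularity of roots of polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 1343--1387.

\bibitem{Ru} H. R\"ussmann, \emph{Invariant tori in non-degenerate nearly integrable Hamiltonian systems}, Regul. Chaotic Dyn. 6 (2001), 119--204.

\end{thebibliography}

\end{document}
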